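\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}_{1}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\tD}{\widetilde{\Delta}}
\newcommand{\Ku}{\mathrm{Ku}}
\newcommand{\Nrd}{\mathrm{Nrd}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\para}[1]{\par\medskip(#1)\ }
\newcommand{\heading}[1]{\par\bigskip\noindent\textbf{#1}\par\nopagebreak}
\newenvironment{stmt}[1]{\par\medskip\noindent\textsc{#1}.$-$\itshape}{\par}
\newenvironment{pf}{\par\medskip\noindent\textit{Proof}.$-$}{\hfill$\square$\par}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
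\end{center}
\centerline{\textsc{Fibres of the Abel--Jacobi map}}
\centerline{\textsc{and symmetric powers of the cubic threefold}}
\vspace{0.8cm}

\heading{1. Introduction}

\para{1.1} Let $X\subset\PP^{4}$ be a smooth complex cubic and $J(X)$ its
intermediate Jacobian, an abelian variety of dimension 5. The second Chern
class maps every moduli space of sheaves on $X$ to $J(X)$. Building on [M-T]
and [I-M], Druel proved that for semistable sheaves of rank 2 with $c_{1}=0$,
$c_{2}=2$ and $c_{3}=0$ this Abel--Jacobi map is the blow-up of a surface
([D]), so that its general fibre is a point. For rational quartic curves the
general fibre is birational to $X$ ([I-M]). These two spaces begin an infinite
series, and the purpose of this paper is to identify the fibres for the rest of
the series.

\para{1.2} Let
$\Ku(X)=\langle\OO_{X},\OO_{X}(1)\rangle^{\perp}\subset D^{b}(X)$. Its
numerical Grothendieck group has a basis $\alpha,\beta$ such that
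$$\chi(\alpha,\alpha)=\chi(\beta,\beta)=\chi(\beta,\alpha)=-1,\qquad
\chi(\alpha,\beta)=0.$$
The category carries a Serre-invariant stability condition ([B-L-M-S], [P-Y]),
unique up to the action of $\widetilde{GL}{}^{+}_{2}(\mathbb{R})$ ([F-P]). Let
$M(v)$ be the moduli space of stable objects of a primitive class $v$, and put
$$d(v)=-\chi(v,v)-4.$$
Assume $d(v)>0$. Li, Lin, Pertusi and Zhao proved that $M(v)$ is smooth,
projective and irreducible of dimension $d(v)+5$, that the Abel--Jacobi map
$M(v)\to J(X)$ is surjective with connected fibres, and that its general fibre
$M(v,c)$ is a smooth Fano variety ([L-L-P-Z]). These varieties are the
analogues for $X$ of the moduli spaces of bundles with fixed determinant and
coprime rank and degree on a curve, which are rational ([K-S]).

\para{1.3} The dimension $d(v)$ of $M(v,c)$ is 3, 9, 15, 17 or at least 27. In
dimension 3 the fibre is birational to $X$ ([I-M], [L-L-P-Z]). Write $X^{(n)}$
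for the $n$-th symmetric power of $X$. Our result is the following.

\begin{stmt}{Theorem 1.4}
Let $X\subset\PP^{4}$ be a smooth cubic, $v$ a primitive class with $d(v)>3$,
and $c\in J(X)$ a general point. Then $M(v,c)$ is stably birational to
$$X^{(3)}\ \text{ if }d(v)=9,\qquad X^{(5)}\ \text{ if }d(v)=15\text{ or }17,
\qquad X^{(9)}\ \text{ in all other cases}.$$
For $d(v)=9$, $17$ and $27$ it is birational to $X^{(3)}$,
$X^{(5)}\times\PP^{2}$ and $X^{(9)}$ respectively. For $v=\alpha+q\beta$ with
$q\ge5$ it is birational to $X^{(9)}\times\PP^{d(v)-27}$.
\end{stmt}

\begin{stmt}{Corollary 1.5}
The stable birational class of $M(v,c)$ depends only on $d(v)$ and on the
stable birational class of $X$. If $X$ is stably rational, then all the
varieties $M(v,c)$ are stably rational, and $M(\alpha+q\beta,c)$ is rational
for $q$ large.
\end{stmt}

\para{1.6} Stably rational smooth cubic threefolds exist by [T-Z]. The closest
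earlier result is in [L-L-P-Z]: the general fibres with $\dim M(v)\ge23$ are
stably birational to one another. Their common class was not identified, and
the dimensions 9, 15 and 17 were not covered. It is asked in [P] (question
5.31) whether the fibres are stably birational to $X$. Corollary 1.5 gives a
positive answer when $X$ is stably rational. For other cubics we do not settle
this question. By theorem 1.4 it is equivalent to asking whether $X^{(3)}$,
$X^{(5)}$ and $X^{(9)}$ are stably birational to $X$, as $X^{(2)}$ is ([G-S]).

\para{1.7} Following [B-M-M-S] and [L-M-S], we regard $X$ as a conic bundle and
work with modules over its even Clifford algebra. The modules of rank one form
varieties $N_{m}$ of dimension $2m$, which behave like the Hilbert schemes of a
del Pezzo surface (section 2). We compare $N_{m}$ with $N_{m+1}$ by means of
curves with assigned points (3.5). This adapts the method used by Coray and
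Colliot-Th\'el\`ene for zero-cycles on surfaces ([Co], [CT]).

The main step is section 4. We find one particular Abel--Jacobi fibre in each
of $N_{7}$, $N_{10}$ and $N_{16}$ with a component birational to a symmetric
power (4.4, 4.5), and we carry this description over to the general fibre
(4.2). Section 5 relates $N_{m}$ to $M(v)$. The stable birationality theorem of
[L-L-P-Z] is not used.

\para{1.8} Modules are coherent right modules unless otherwise stated. The sign
$\sim$ denotes birational equivalence, and $F^{\vee}$ is the dual of $F$ over
the structure sheaf.

\heading{2. Modules of rank one over the Clifford algebra}

\para{2.1} Projection from a general line makes $X$ birational to a conic
bundle over $\PP^{2}$. The discriminant is a smooth quintic $\Delta$, with a
connected \'etale double cover $\rho:\tD\to\Delta$ of genus 11. Let $\iota$ be
the covering involution. The even and odd parts of the Clifford algebra are
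$$B_{0}=\OO\oplus\OO(-1)\oplus\OO(-2)^{2},\qquad
B_{1}=\OO^{2}\oplus\OO(-1)\oplus\OO(-2).$$
Put $B_{j+2}=B_{j}(1)$. We use the following facts from [K] and [B-M-M-S]. The
$B_{j}$ are invertible $B_{0}$-bimodules, with $B_{j}\otimes B_{k}=B_{j+k}$ and
$B_{0}^{\vee}\otimes\omega_{\PP^{2}}=B_{-1}$. A Fourier--Mukai functor
identifies $\Ku(X)$ with the orthogonal of $B_{1}$ in $D^{b}(\PP^{2},B_{0})$.
After a twist, $\Ku(X)$ is therefore the category of complexes of
$B_{0}$-modules whose hypercohomology vanishes.

The generic fibre of $B_{0}$ is the quaternion division algebra $\DD$ of the
generic conic. The algebra $B_{0}$ is Azumaya outside $\Delta$. Its completion
at a point of $\Delta$ is the algebra of matrices
$$\begin{pmatrix}a&b\\xc&d\end{pmatrix},\qquad a,b,c,d\in\widehat{\OO},
\leqno(*)$$
where $x$ is a local equation of $\Delta$.

\para{2.2} Let $\varepsilon:\FF\to\PP^{2}$ be the blow-up of a general point
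$o\in\Delta$. Denote by $E$ the exceptional curve, by $H$ the class of a line
and by $f=H-E$ the class of a fibre. If $x$ is replaced in $(*)$ by an equation
of the strict transform of $\Delta$, we get an order on $\FF$ which contains
$\varepsilon^{*}B_{0}$ with quotient $\OO_{E}(-1)$. It is the elementary
modification of $\varepsilon^{*}B_{0}$ along $E$ defined by the line $a=b=d=0$
in the fibre at $o$.

From now on $(\Sigma,A)$ is either $(\PP^{2},B_{0})$ or $\FF$ with this order,
and $\Delta$ also denotes the strict transform. In both cases $A$ is Azumaya
outside $\Delta$ and has the form $(*)$ along $\Delta$. We have $H^{0}(A)=\CC$,
$H^{1}(A)=H^{2}(A)=0$ and $c_{1}(A)=-\Delta$. Put
$\kappa=-2K_{\Sigma}-\Delta$, so that $\kappa=H$ on $\PP^{2}$ and $\kappa=f$
on $\FF$.

Let $\rr\subset A$ be the ideal defined by $a\equiv d\equiv0$ modulo $x$. It is
an invertible bimodule and $A/\rr=\rho_{*}\OO_{\tD}$. The reduced trace gives
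$A^{\vee}=\rr^{-1}=\rr(\Delta)$. The order $A$ has global dimension 2, and
Serre duality holds with the invertible bimodule
$\Omega=A^{\vee}\otimes\omega_{\Sigma}$. We write $F\Omega$ for
$F\otimes_{A}\Omega$, so that $\Ext^{i}(F,A)=H^{2-i}(F\Omega)^{*}$. In
particular $\Ext^{1}(F,A)=0$ if $F$ has finite length.

\para{2.3} A \emph{module of rank one} is a torsion-free $A$-module $G$ with
generic fibre $\DD$. If $G$ is locally free over $\OO_{\Sigma}$, it is locally
isomorphic to $A$. Indeed, along $\Delta$ it is a sum of rows of $(*)$, and the
two rows occur equally often because $\tD$ is connected. The reduced norm then
defines a quadratic map
$$\Nrd:G\longrightarrow\OO_{\Sigma}(\Gamma),\qquad 2\Gamma=c_{1}(G)-c_{1}(A).$$
For arbitrary $G$ we define $\Nrd$ through the bidual. We call $\Gamma$ the
\emph{class} of $G$. A nonzero section $s$ of $G$ has nonzero norm, and so
defines a curve $C_{s}\in|\Gamma|$.

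The sheaf $G/G\rr$ has rank one on $\tD$. Let $\LL(G)\in\Pic(\tD)$ be its
determinant. The canonical map from a sheaf of rank one to its determinant
gives a linear map
$$z:H^{0}(G)\longrightarrow H^{0}(\tD,\LL(G)).$$
Both $\LL$ and $z$ are defined in families. If $z(s)=0$, then $\Nrd(s)$
vanishes on $\Delta$. Hence \emph{$z$ is injective when $\Gamma-\Delta$ is not
effective}. The same statements hold for left modules.

Let $N(\Gamma,m)$ be the moduli space of modules of rank one and class $\Gamma$
with
$$\chi(G)=1+\tfrac12(\Gamma^{2}+\kappa\Gamma)-m.$$
It is a projective scheme ([H-S]).

\begin{stmt}{Lemma 2.4}
For $m\ge1$ the space $N(\Gamma,m)$ is smooth and irreducible of dimension $2m$
and has a universal family. Its birational class $N_{m}$ depends neither on
$\Gamma$ nor on $\Sigma$.
\end{stmt}

\begin{pf}
Over the generic point of $\Sigma$, or of any curve in $\Sigma$, there is only
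one simple module. The simple modules $\CC_{a}$, $a\in\tD$, form a connected
family. It follows that, up to torsion and algebraic equivalence, every class
in $K_{0}(A)$ has the form $A\otimes\xi$ with
$\xi\in K_{0}(\Sigma)_{\mathbb{Q}}$. Such a class is determined by its rank,
$c_{1}$ and $\chi$. The Riemann--Roch formula gives
$$\chi(A\otimes\xi)=\mathrm{rk}\,\xi+\kappa\,c_{1}(\xi)+4\,\mathrm{ch}_{2}(\xi),
\qquad
\chi(A\otimes\xi,A\otimes\xi')=\chi(A\otimes\xi^{\vee}\otimes\xi').$$
Thus $\chi(G,G')=1-2m$ for $G,G'\in N(\Gamma,m)$. A nonzero map between modules
of rank one is injective. Hence $\Hom(G,G')=0$ unless $G\simeq G'$, and
$\Ext^{2}(G,G')=\Hom(G',G\Omega)^{*}=0$ because $-\kappa$ is not effective. So
$N(\Gamma,m)$ is smooth of dimension $2m$. A universal family $\mathcal{G}$
exists because $\chi(G,\CC_{a})=1$.

Connectedness follows from Mukai's argument (see [K-L-S], section 4). Let $Y$
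be a component, and represent $\RHom(G,\mathcal{G})$ on $Y$ by a map of vector
bundles $V_{0}\to V_{1}$. If $G\in Y$, this map fails to be injective at
exactly one point, and Porteous' formula gives $c_{2m}(V_{1}-V_{0})\neq0$. If
$G\notin Y$, its cokernel is a bundle of rank $2m-1$, and
$c_{2m}(V_{1}-V_{0})=0$. By the first paragraph this number does not depend on
$G$, so the second case does not occur.

On $\PP^{2}$, tensoring by $B_{1}$ identifies the spaces attached to the
various classes. The modules which are locally free at $o$ form an open subset.
It is nonempty, as the kernel of a surjection
$B_{0}\to\bigoplus_{i=1}^{m}\CC_{a_{i}}$ shows. On this subset,
$G\mapsto(\varepsilon^{*}G\otimes_{\varepsilon^{*}B_{0}}A)\,\Omega^{-j}$ is an
injective morphism from the space of class $eH$ on $\PP^{2}$ to the space of
class $eH+jf$ on $\FF$. The dimensions agree, so it is birational.
\end{pf}

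\begin{stmt}{Lemma 2.5}
On $\FF$, put $T=\varepsilon^{*}B_{3}\otimes_{\varepsilon^{*}B_{0}}A$ and
$R=\rr(7H-4E)$. As vector bundles, $T$ and $R$ have filtrations with the
following quotients:
$$T:\ \OO(E+f)^{2},\ \OO,\ \OO(-f);\qquad
R:\ \OO(E+4f),\ \OO(4f),\ \OO(3f),\ \OO(2f-E).$$
For $j=1,2$ the module $T(jf)$ is globally generated, has class $3H+2jf$, and
satisfies $h^{0}=\chi=6j+7$. Moreover $h^{0}(R)=18$.
\end{stmt}

\begin{pf}
The projections $B_{3}\to\OO(-1)$ and $B_{0}\to\OO(-2)$ are sections of left
modules of classes $0$ and $H$. Their images under $z$ are nonzero (2.3). As
$o$ is general, these projections do not vanish on the line of the fibre at $o$
which defines the elementary modification (2.2). Therefore
$$T/(\OO(H)^{2}\oplus\OO)=\OO(E-H),\qquad
A/(\OO\oplus\OO(-H))=\OO(-2H)\oplus\OO(E-2H).$$
Since $R=A^{\vee}(2H-3E)$, this gives both filtrations. The line bundles which
occur in $T(jf)$ and $R$ have no higher cohomology, and the other assertions
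follow.
\end{pf}

\para{2.6} Let $G$ be locally free of rank one. For $y\notin\Delta$, the
equation $\Nrd=0$ defines a smooth quadric in $\PP(G_{y})$, where $G_{y}$ is
the fibre at $y$. Its \emph{first ruling} consists of the submodules of $G_{y}$
of dimension 2. Its \emph{second ruling} consists of the subspaces
$\{g:gI=0\}$, where $I\subset A_{y}$ is a right ideal of dimension 2. As $y$
varies, the lines of either ruling are parametrized by a threefold birational
to $X$.

We say that a section $s$ \emph{passes through} a point of this threefold if
$s(y)$ lies in the corresponding subspace. This imposes two linear conditions
on $s$. If $y\in C_{s}$ and $s(y)\neq0$, then $s$ passes through exactly one
point of each ruling over $y$.

\begin{stmt}{Lemma 2.7}
Let $G$ be one of $B_{3}$, $B_{4}$, $T(f)$, $T(2f)$, $R$, and put
$b=h^{0}(G)$. Fix a ruling and an integer $k\ge1$, with $k\le4$ if $G=B_{4}$.
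The sections passing through $k$ general points form a space of dimension
$\max(b-2k,0)$. Suppose that $2k<b$ and that the general curve $C_{s}$ is
smooth and connected. Then a general section $s$ and $k$ general points of
$C_{s}$ determine $k$ general points of the ruling.
\end{stmt}

\begin{pf}
We first check that every effective divisor $C\neq0$ with $h^{0}(G(-C))\neq0$
satisfies
$$h^{0}(G(-C))+\dim|C|+\min(k,\dim|C|)<b.\leqno(**)$$
For $B_{3}$ we have $b=7$, the curve $C$ is a line, and the left side is at
most 6. For $B_{4}$ we have $b=11$, and the left side is at most 8 for a line
and at most 10 for a conic. On $\FF$, lemma 2.5 shows that $C$ lies in $|if|$
or in $|E+if|$. In the first case the left side is at most $(b-4i)+2i$. In the
second case it is at most $2(j+2-i)+4i\le4j+6$ for $T(jf)$, where $i\le j+1$,
and at most $(5-i)+4i\le17$ for $R$, where $i\le4$.

Consider the variety of tuples $([s],x_{1},\dots,x_{k})$ such that $s$ passes
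through all the $x_{i}$. Write $s=\varphi s'$, where $\varphi$ is an equation
of a divisor $C$ and $s'$ vanishes on no curve. The points through which $s'$
passes form a set of dimension at most 1. The stratum on which the class of $C$
is fixed and exactly $l$ of the $x_{i}$ lie over $C$ therefore has dimension at
most
$$\dim|C|+h^{0}(G(-C))-1+k+l.$$
It can dominate the space of $k$-tuples only if $l\le\dim|C|$. By $(**)$, a
dominating stratum has dimension at most $b-1+k$, and smaller dimension if
$C\neq0$. The space of $k$-tuples has dimension $3k$, so the first assertion
follows.

If $2k<b$, the dominating component has dimension exactly $b-1+k$, and $C=0$ at
its general point. It must then dominate $\PP(H^{0}(G))$ with fibres of
dimension $k$. This is the second assertion.
\end{pf}

\heading{3. Modules supported on a curve}

\para{3.1} Call a curve $C\subset\Sigma$ \emph{good} if it is smooth, connected
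and transverse to $\Delta$. A \emph{curve module} is an $A|_{C}$-module $F$
which is a vector bundle of rank 2 on a good curve $C$. On $\PP^{2}$ these
modules are studied in [L-M-S]; their relation with divisors on $\tD$ is that
of the special subvarieties of [B].

By Tsen's theorem, $A|_{C}$ is a hereditary order in a matrix algebra. At a
point of $C\cap\Delta$ the module $F$ is one of the two rows of $(*)$. Hence
$F/F\rr=\OO_{Z}$ for a divisor $Z=Z(F)$ on $\tD$ with
$\rho_{*}Z=C\cdot\Delta$. For $0\le D\le Z$ and $a\in Z$ put
$$F^{-D}=\ker(F\to\OO_{D}),\qquad F^{+a}=F^{-a}\otimes\OO_{C}(\rho(a)).$$
The modules $F^{\pm a}$ have divisor $Z-a+\iota a$ and Euler characteristic
$\chi(F)\pm1$. We have $F\subset F^{+a}$ and
$(F^{-a})^{-\iota a}=F(-\rho(a))$. Every lifting $Z$ of $C\cdot\Delta$ thus
occurs, and the curve modules with given $(C,Z)$ form a torsor under $\Pic(C)$.
If $C\in|\Gamma|$, then $\chi(F\Omega)=\chi(F)-\kappa\Gamma$.

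Let $\Gamma$ be the class of a good curve. We denote by $W(\Gamma,\chi)$ the
moduli space of curve modules with support in $|\Gamma|$ and Euler
characteristic $\chi$. The condition $Z\ge D$ defines a subvariety
$W(\Gamma,\chi,D)$. A subscript $L$ indicates the further condition
$\OO(Z)\simeq L$.

\begin{stmt}{Lemma 3.2}
Suppose that $H^{1}(\OO(\Gamma-\Delta))=0$. Then $W(\Gamma,\chi,D)_{L}$ is
empty or irreducible. If in addition $\Gamma\Delta>20$, then $W(\Gamma,\chi)$
is irreducible.
\end{stmt}

\begin{pf}
A curve module is locally projective over $A|_{C}$ and has endomorphism sheaf
$\OO_{C}$. Since $H^{2}(\OO_{C})=0$, it follows every deformation of $C$. So
the parity of $\chi(F)$ is a locally constant function of $(C,Z)$. The map
$F\mapsto(C,Z)$ is smooth, with irreducible fibres, onto the set of pairs of
the right parity.

Suppose $\Nm\,L=\OO_{\Delta}(\Gamma)$. The pairs with $Z\in D+|L(-D)|$ are
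parametrized by an open subset of the variety of $(\zeta,\gamma)$, where
$\zeta\in H^{0}(L(-D))\subset H^{0}(L)$, $\gamma\in H^{0}(\OO(\Gamma))$ and
$\gamma|_{\Delta}=\Nm\,\zeta$. By hypothesis this is an affine bundle over a
vector space, which proves the first assertion.

If $\Gamma\Delta>20$, then $h^{0}(L)$ is constant on
$\Nm^{-1}(\OO_{\Delta}(\Gamma))$, which has two components ([Mu]). The variety
of all pairs $(C,Z)$ then has at most two irreducible components. Both parities
occur, so each parity corresponds to one component.
\end{pf}

\medskip
Let $\deg D\le\chi<\kappa\Gamma$. A module $F\in W(\Gamma,\chi,D)$ is called
\emph{regular} if
$$H^{1}(F^{-D})=0,\qquad H^{0}(F\Omega)=0,\qquad
H^{0}(F^{+a}\Omega)=0\ \text{ for all }a\in D.$$

\begin{stmt}{Proposition 3.3}
Let $\mathcal{P}$ be the variety of nonsplit extensions
$$0\longrightarrow A\stackrel{s}{\longrightarrow}G\longrightarrow F
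\longrightarrow0,$$
up to scalars, in which $F\in W(\Gamma,\chi,D)$ is regular and $G$ is locally
free at the points of $\rho(D)$. Put
$m=\frac12(\Gamma^{2}+\kappa\Gamma)-\chi$.

\emph{(i)} $\mathcal{P}$ is open and fibrewise dense in a
$\PP^{\kappa\Gamma-\chi-1}$-bundle over the set of regular modules. This bundle
is Zariski locally trivial if $D\neq0$.

\emph{(ii)} $\mathcal{P}$ is open in a Zariski locally trivial
$\PP^{\chi-\deg D}$-bundle over an open subset of $N(\Gamma,m)$. The divisor of
$z(s)$ is $Z(F)$; in particular $\LL(G)=\OO(Z(F))$.
\end{stmt}

\begin{pf}
Suppose $H^{0}(F\Omega)=0$. Then $\Ext^{1}(F,A)$ has dimension
$\kappa\Gamma-\chi$. An extension is locally free at a point exactly when its
class generates the left module $\mathcal{E}xt^{1}(F,A)$ there. At $\rho(a)$
the unique maximal submodule of the latter is $\mathcal{E}xt^{1}(F^{+a},A)$.
The extensions which are not locally free at $\rho(a)$ thus form the subspace
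$\Ext^{1}(F^{+a},A)$. This subspace is proper if and only if
$H^{0}(F^{+a}\Omega)=0$. If $D\neq0$, a quotient $F\to\CC_{a}$ rigidifies $F$,
so there is a universal family. This proves (i).

Every nonsplit extension $G$ is torsion-free. Otherwise its torsion would be a
submodule of finite colength in $F$. The extension would then be pulled back
from a module of finite length, and would split (2.2). So $G\in N(\Gamma,m)$.
The exact sequence $0\to\OO_{\tD}\to G/G\rr\to\OO_{Z}\to0$ shows that $z(s)$
has divisor $Z$.

Let $U\subset N(\Gamma,m)$ be the open set where $G$ is locally free at
$\rho(D)$, the groups $H^{1}(G)$, $H^{2}(G)$ and $H^{0}(G\Omega)$ vanish, and
$H^{0}(G)\to\LL(G)|_{D}$ is surjective. The kernels of these surjections form a
vector bundle of rank $\chi+1-\deg D$ on $U$. For an extension which is locally
free at $\rho(D)$, the map $G\to\LL(G)|_{D}$ is the composite
$G\to F\to\OO_{D}$. Hence $F$ is regular if and only if $G\in U$. Conversely,
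let $s$ be a section of $G$ such that $C_{s}$ is good. Then $G/sA$ embeds in
$G^{\vee\vee}/sA$, which is a vector bundle of rank 2 on $C_{s}$, so $G/sA$ is
a curve module. Thus $\mathcal{P}$ is the open subset of the projectivized
bundle where $C_{s}$ is good.
\end{pf}

\begin{stmt}{Lemma 3.4}
Every good curve, with finitely many exceptions, supports a curve module $F$
with $H^{0}(F)=H^{1}(F)=0$.
\end{stmt}

\begin{pf}
The bundle $\rr^{-1}=A^{\vee}$ contains a very ample line bundle, namely
$\OO(2H)$ on $\PP^{2}$ and $\OO(2H-E)$ on $\FF$. Let $u\in\DD$ be a nonzero
section of it. For all but finitely many curves $C$, the element $u$ is
invertible at the generic point of $C$. There is then a rational function
$\varphi$, not constant on $C$, such that $\varphi u\in H^{0}(\rr^{-1})$.

Let $F$ be a curve module on $C$ with $H^{1}(F)=0$ and $V=H^{0}(F)\neq0$.
Suppose $V=H^{0}(F\rr)$. Then $V$ is stable under right multiplication by $u$
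and by $\varphi u$. As $u$ acts injectively, $Vu=V$, and so
$\varphi V\subset V$. This is impossible because $V$ has finite dimension.
Hence $V\to\CC_{a}$ is surjective for some $a\in Z(F)$, and $H^{1}(F^{-a})=0$.
Start from a sufficiently positive $F$ and repeat this until $\chi=0$.
\end{pf}

\begin{stmt}{Theorem 3.5}
We have $N_{m+1}\sim N_{m}\times\PP^{2}$ for $m=10$, for $m=11$ and for all
$m\ge15$.
\end{stmt}

\begin{pf}
On $\FF$, let $\Gamma$ be $eH$ or $eH-2E$ with $e\ge5$, or $eH-3E$ with
$e\ge7$. Both hypotheses of lemma 3.2 hold. The spaces $W(\Gamma,\chi)$ are
therefore irreducible. Taking submodules and overmodules of the module of lemma
3.4, we see that their general members have $H^{0}=0$ or $H^{1}=0$. A curve $C$
has only finitely many liftings $Z$. So, for $\chi$ in a bounded range, this
vanishing holds for general $C$, for every $Z$, and for a general module with
these invariants.

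Let $2\le\chi<\kappa\Gamma$. Choose a general effective divisor $D$ of degree
$\chi-1$ and a point $a\in D$, and put $D'=D-a+\iota a$. The map
$F\mapsto F^{-a}$ is an isomorphism between $W=W(\Gamma,\chi,D)$ and
$W(\Gamma,\chi-1,D')$. These spaces are nonempty, and each of their components
dominates the linear system of curves through $\rho(D)$. By the first
paragraph, the regular modules are dense in both. Proposition 3.3 and lemma 2.4
give
$$W\times\PP^{\kappa\Gamma-\chi-1}\sim N_{m}\times\PP^{1},\qquad
W\times\PP^{\kappa\Gamma-\chi}\sim N_{m+1},$$
where $m=\frac12(\Gamma^{2}+\kappa\Gamma)-\chi$. This proves the assertion for
these values of $m$. The class $eH$ gives all $m$ with
$\binom{e}{2}+1\le m\le\binom{e+1}{2}-2$. The class $eH-2E$ with $\chi=e-3$
gives $m=\binom{e}{2}$. The class $eH-3E$ with $\chi=e-5$ gives
$m=\binom{e}{2}-1$.
\end{pf}

\heading{4. Symmetric powers of the cubic}

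\para{4.1} In this section $\Sigma=\FF$. We consider the three cases below,
where $n$ is the genus of a good curve of class $\Gamma$.
$$\begin{array}{c|c|c|c|c|c}
\Gamma & \ n\ & \ \chi\ & \ m\ & \kappa\Gamma & \Gamma\Delta\\ \hline
4H & 3 & 3 & 7 & 4 & 20\\
5H-2E & 5 & 2 & 10 & 3 & 23\\
7H-4E & 9 & 2 & 16 & 3 & 31
\end{array}$$
In each case $\OO(\Gamma-\Delta)$ has no cohomology. So $z$ is injective, and
the support of a curve module is determined by its divisor. We abbreviate
$W(\Gamma,\chi,D)_{L}$ to $W(D)_{L}$, and to $W_{L}$ when $D=0$.

Since $\kappa\Gamma-\chi=1$, a regular module has a unique nonsplit extension
by $A$. By proposition 3.3 with $D=0$, these extensions form an open subset of
$N(\Gamma,m)$. Let $Y_{L}$ be the part of this open subset where
$\LL(G)\simeq L$. It is the image of an open subset of $W_{L}$, so it is empty
or irreducible (3.2).

Call $L$ \emph{admissible} if there are a module $F\in W_{L}$ and a line bundle
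$\lambda$ of degree $-1$ on its support such that
$$H^{0}(F\Omega)=0,\qquad H^{1}(F\otimes\lambda)=0.$$
As $W_{L}$ is irreducible, the two conditions may be checked on different
modules. The second implies $H^{1}(F)=0$ for general $F$. Thus $Y_{L}$ is
nonempty when $L$ is admissible.

\begin{stmt}{Lemma 4.2}
Let $L$ be admissible and let $a,b\in\tD$ be general points. Then
$L'=L(\iota a+\iota b-a-b)$ is admissible, and $Y_{L'}\sim Y_{L}$.
\end{stmt}

\begin{pf}
Put $D=a+b$ and $D'=\iota a+\iota b$. Fix a general $G\in Y_{L}$. It is locally
free at $\rho(D)$. The space $z(H^{0}(G))$ has dimension $\chi+1\ge3$, so $D$
imposes two conditions on it, and a general section satisfying them is a
general section of $G$. By the proof of 3.3, the general $F\in W(D)_{L}$ is
therefore regular. By admissibility it also satisfies $H^{1}(F(-\rho(a)))=0$.
Here, and again below, we use that $W(D)_{L}$ is irreducible and stable under
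twisting by line bundles of degree 0.

The map $F\mapsto F'=(F^{-a})^{+b}$ is an isomorphism from $W(D)_{L}$ onto
$W(D')_{L'}$. We have
$$(F')^{-D'}=F(-\rho(a)),\qquad F'\subset(F')^{+\iota a}=F^{+b},\qquad
(F')^{+\iota b}=F^{+a}(\rho(b)-\rho(a)).$$
So the general $F'$ is regular. Moreover $F'(-\rho(b))=F^{-D}$ has no $H^{1}$,
so $L'$ is admissible.

By proposition 3.3, $W(D)_{L}$ and $W(D')_{L'}$ are birational to
$\PP^{\chi-2}$-bundles over $Y_{L}$ and $Y_{L'}$. This finishes the proof if
$\chi=2$. If $\chi=3$, choose a third general point $a'\in\tD$. The condition
that $z(s)$ vanish at $a'$ defines a rational section of each of the two
$\PP^{1}$-bundles, and these sections sweep out the bundles as $a'$ varies. By
lemma 3.2 they are birational to $W(D+a')_{L}$ and $W(D'+a')_{L'}$, which are
isomorphic.
\end{pf}

\para{4.3} It remains to find one admissible $L$ for which $Y_{L}$ can be
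described. In the three cases let $G_{0}$ be $A(2H)$, $T(f)$ and $T(2f)$
respectively. This module has class $\Gamma$, and $h^{0}(G_{0})=\chi(G_{0})$ is
11, 13 and 19. In the first case $H^{0}(G_{0})=H^{0}(B_{4})$.

The bundles $B_{4}$, $T(f)$ and $T(2f)$ are globally generated, and in the
coordinates $(*)$ the norm is $ad-xbc$. By Bertini's theorem $C=C_{s}$ is good
for a general $s\in H^{0}(G_{0})$. Put $F_{s}=G_{0}/sA$. For a reduced divisor
$w$ on $C$ disjoint from $\Delta$, put
$$G_{w}=\ker(G_{0}\to F_{s}|_{w}).$$
This is an extension of $F_{s}(-w)$ by $A$. It depends only on the points of
the first ruling through which $s$ passes over $w$. It also determines these
points, since $G_{w}^{\vee\vee}=G_{0}$ has only scalar automorphisms. If $s$
and $w$ are general, and $\deg w$ is at most 4, 6 and 9 in the three cases,
lemma 2.7 gives
$$H^{1}(F_{s}(-w))=H^{1}(G_{w})=0.$$

Suppose $n=5$ or $9$, and put $L=\LL(G_{0})$. The class of the extension
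$G_{0}$ is a section of
$\mathcal{E}xt^{1}(F_{s},A)=\mathcal{H}om_{\OO_{C}}(F_{s}\Omega,\omega_{C})$.
It vanishes nowhere because $G_{0}$ is locally free. Hence $F_{s}\Omega$ is an
extension of $\omega_{C}$ by a line bundle. The Euler characteristics of these
two line bundles are 4 and 5 if $n=5$, and 8 and 7 if $n=9$. Let
$F=F_{s}\otimes\lambda$, with $\lambda$ general of degree $-5$ and $-8$
respectively. Then $\chi(F)=2$, and $F\Omega$ is an extension of two general
line bundles of Euler characteristics $0$ and $-1$. So $H^{0}(F\Omega)=0$.
Together with the vanishing above, this shows that \emph{$L$ is admissible}.

\begin{stmt}{Proposition 4.4}
For $n=3$ and for $n=5$ there is an admissible $L$ such that
$Y_{L}\sim X^{(n)}$.
\end{stmt}

\begin{pf}
\textit{Suppose $n=5$}.$-$Take $L=\LL(G_{0})$. It has degree 23, so
$h^{0}(L)=13$ and $z:H^{0}(G_{0})\to H^{0}(L)$ is bijective. The general member
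of $W_{L}$ is therefore $F_{s}(-w)$, with $s$ general and $w$ a general divisor
of degree 5 on the curve $C_{s}$ of genus 5. Its nonsplit extension is $G_{w}$.
Lemma 2.7 now gives $Y_{L}\sim X^{(5)}$.

\medskip\noindent
\textit{Suppose $n=3$}.$-$Here $\LL(G_{0})=\rho^{*}\OO(2)=\omega_{\tD}$, and
$z$ is again bijective on $H^{0}(G_{0})$. Take a general point $a\in\tD$ and
put $L=\omega_{\tD}(\iota a-a)$. By Riemann--Roch,
$|L|=\iota a+|\omega_{\tD}(-a)|$. The general member of $W_{L}$ is thus
$F=F_{s}(-w)^{-a}$, where $z(s)$ vanishes at $a$ and $\deg w=3$. It is the
quotient by $A$ of $G=\ker(G_{w}\to\CC_{a})$.

The triples $(s,w,a)$ with $\deg w$ fixed form an irreducible family. If
$\deg w\le4$, then $h^{0}(G_{w})\ge3$, so $a$ and the points of the ruling
defined by $w$ are general and independent of each other. Taking $\deg w=4$, we
get $H^{1}(F_{s}(-w)^{-a})=0$, which is the second condition of admissibility.

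Now take $\deg w=3$. We have $H^{0}(F\Omega)=H^{0}(G\Omega)$, and
$G_{0}\Omega=B_{3}$ outside $E$. A section of $G\Omega$ therefore gives a
section $t$ of $B_{3}$ which passes through three general points, and for which
$z(t)$ vanishes at a general point of $\tD$. The first condition leaves a space
of dimension one (2.7), and the second then forces $t=0$. So $L$ is admissible.
The general point of $Y_{L}$ is $G$, which corresponds to three general points
of the ruling. Hence $Y_{L}\sim X^{(3)}$.
\end{pf}

\begin{stmt}{Proposition 4.5}
For $n=9$ and $L=\LL(G_{0})$ we have $Y_{L}\sim X^{(9)}$.
\end{stmt}

\begin{pf}
We have $h^{0}(L)=21$, so $\Lambda=z(H^{0}(G_{0}))$ has codimension 2 in
$H^{0}(L)$. Let $W_{\Lambda}\subset W_{L}$ be defined by the condition
$Z(F)\in\PP(\Lambda)$. It is the irreducible variety of modules
$F_{s}\otimes\lambda$ with $\deg\lambda=-8$, and its general member is regular
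(4.3). We show that $W_{\Lambda}$ is birational both to $X^{(9)}$ and to
$Y_{L}$.

\medskip\noindent
\textit{Comparison with $X^{(9)}$}.$-$Let $s$ be general, $C=C_{s}$ and
$Z=Z(F_{s})$. Embed $G_{0}$ in $\DD$ by sending $s$ to 1, so that
$A\subset G_{0}\subset A(C)$. In a local trivialization of $G_{0}$ the image is
$s^{-1}A=\Nrd(s)^{-1}\bar{s}A$, where the bar denotes quaternionic conjugation.
Conjugation induces $\iota$ on $A/\rr$. Hence
$$F^{\dagger}=A(C)/G_{0}$$
is a curve module with divisor $\iota Z$, and $\chi(F^{\dagger})=70-19=51$. Its
submodule $F^{\dagger}\rr$ has divisor $Z$ and Euler characteristic $51-31=20$.
As $C$ has genus 9, a general $F\in W_{\Lambda}$ can be written
$$F=F^{\dagger}\rr(-w)$$
for a unique effective divisor $w$ of degree 9, and $w$ is general on $C$. A
map $F\to F^{\dagger}$ lands in $F^{\dagger}\rr$ because $Z$ and $\iota Z$ are
disjoint. So $\Hom(F,F^{\dagger})=H^{0}(\OO_{C}(w))$ is spanned by the
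inclusion.

For $y\in w$, the image of $G_{0}$ in the fibre of $A(C)$ at $y$ is given by
the right ideal
$$I_{y}=\bar{s}(y)A_{y}=\{g\in A_{y}:s(y)g=0\}.$$
Thus $(y,I_{y})$ is the point of the second ruling of $G_{0}$ through which $s$
passes. By lemma 2.7, with $b=19$ and $k=9$, these nine points are general and
they determine $s$ up to a scalar. This proves $W_{\Lambda}\sim X^{(9)}$.

\medskip\noindent
\textit{Comparison with $Y_{L}$}.$-$Let $F\in W_{\Lambda}$ be general, and let
$s':A\to G$ be its nonsplit extension. Identify $\LL(G)$ with $L$ so that
$z(s')=z(s)$. We claim that the kernel of
$$H^{0}(G)\longrightarrow H^{0}(L)/\Lambda$$
is the line spanned by $s'$.

Embed $G$ in $\DD$ by sending $s'$ to 1, so that $A\subset G\subset A(C)$.
Suppose that the induced map $F=G/A\to F^{\dagger}$ were zero. Then
$F\subset F_{s}$, so $F=F_{s}(-w')$ with $w'$ effective of degree 8. This is
false for general $F$, because $8$ is less than the genus of $C$. The map is
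therefore a nonzero multiple of the inclusion. It follows that
$G\cap G_{0}=A$, and that for $y\in w$ the image of $G$ in the fibre of $A(C)$
is contained in that of $G_{0}$.

Let $t'\in H^{0}(G)$ and $t\in H^{0}(G_{0})$ satisfy $z(t')=z(t)$. As sections
of $A(C)$ they agree modulo $\rr$. So $t'-t$ is a section of $\rr(C)\simeq R$.
It passes through the nine general points $(y,I_{y})$ of the first ruling of
$R$. Since $h^{0}(R)=18$, lemma 2.7 gives $t'=t$. This section lies in
$H^{0}(G\cap G_{0})=H^{0}(A)=\CC$, which proves the claim.

On $Y_{L}$ the map $H^{0}(G)\to H^{0}(L)/\Lambda$ goes from a space of
dimension 3 to a space of dimension 2. By the claim it is surjective at our
point $G$. Near that point its kernel is thus spanned by a section which varies
algebraically and whose curve is good. The cokernel of this section lies in
$W_{\Lambda}$. This gives a rational inverse of the map $F\mapsto G$.
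\end{pf}

\begin{stmt}{Theorem 4.6}
For $(m,n)=(7,3)$, $(10,5)$ and $(16,9)$, the morphism $\LL$ maps $N(\Gamma,m)$
onto a torsor under the Prym variety of $\tD/\Delta$. Its general fibre is
birational to $X^{(n)}$.
\end{stmt}

\begin{pf}
The sets $Y_{L}$ cover a dense open subset of the irreducible variety
$N(\Gamma,m)$. So $\LL$ takes its values in one component of
$\Nm^{-1}(\OO_{\Delta}(\Gamma))$. Start from the bundle $L$ of 4.4 or 4.5, and
apply lemma 4.2 three times. The conditions imposed on $(L,a,b)$ in its proof
are constructible. For $(a_{1},\dots,a_{6})$ in a dense open subset of
$\tD^{6}$, the bundle $L'=L(\sum(\iota a_{i}-a_{i}))$ is therefore admissible,
and $Y_{L'}\sim X^{(n)}$. The Abel--Prym curve generates the Prym variety,
which has dimension 5. So the bundles $L'$ contain a dense open subset of the
component. Finally, $Y_{L'}$ is dense in the fibre of $\LL$ when $L'$ is
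general.
\end{pf}

\heading{5. Moduli spaces of stable objects on the cubic}

\para{5.1} In this section $\Sigma=\PP^{2}$ and $A=B_{0}$, and $\Ku(X)$ is
viewed as in 2.1. The Serre functor $S$ of $\Ku(X)$ satisfies $S^{3}=[5]$, so
we may normalize the stability condition in such a way that $S$ raises all
phases by $5/3$. An object $\EE$ with $\dim\Ext^{1}(\EE,\EE)=2$ is stable
([P-Y], section 5).

Let $P$ be a curve module without cohomology on a general line (3.4), and put
$P^{+}=P\otimes B_{1}$. A general section of $B_{1}$ gives inclusions of finite
colength $P\otimes B_{-1}\subset P\subset P^{+}$. Hence $H^{1}(P^{+})=0$ and
$\RHom(P,A)=\CC[-1]$. Serre duality gives $\RHom(P^{+},A)=0$.

Let $Q$ be the nonsplit extension of $P$ by $A$, and put $I=Q\otimes B_{-1}$.
The modules $I$ and $P$ belong to $\Ku(X)$. For each of them $\Hom=\CC$,
$\Ext^{2}=0$ and $\dim\Ext^{1}=2$, so they are stable. We have $\chi(I,P)=0$
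and $\chi(P,I)=-1$. The bases with the properties of 1.2 are permuted
transitively by the powers of $S$, and each satisfies $\alpha=S\beta$. We may
therefore take $\alpha=[I]$ and $\beta=[P]$.

The phase of $P$ minus that of $I$ is $1/3$ modulo 2. It lies in $[-2/3,1]$
because $\Ext^{1}(P,I)\neq0$. We may thus assume that all the modules $I$ have
phase 0 and all the modules $P$ have phase $1/3$.

\begin{stmt}{Proposition 5.2}
Let $v=p\alpha+q\beta$ with $p,q\ge1$ coprime, and put
$m=\binom{p+q+1}{2}-q$. Then
$$N_{m}\sim M(v)\times\mathrm{Gr}(p-1,p+q).$$
\end{stmt}

\begin{pf}
Let $U\subset N((p+q)H,m)$ be the open set where $H^{i}(G)=0$ for $i\neq0$ and
$\Ext^{i}(G,A)=0$ for $i\neq1$. For $G\in U$ we have $h^{0}(G)=q+1$ and
$\dim\Ext^{1}(G,A)=p-1$. The universal extension
$$0\longrightarrow A^{p-1}\longrightarrow V\longrightarrow G\longrightarrow0$$
satisfies $\RHom(V,A)=0$. So $\EE=V\otimes B_{-1}$ belongs to $\Ku(X)$. Its
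class is $v$. The module $V$ has $p+q$ independent sections and no higher
cohomology.

Conversely, $G$ is recovered from $V$ and a subspace of dimension $p-1$ of
$H^{0}(V)$. The stack of modules in $U$ is thus open in a Grassmann bundle over
the stack of such modules $V$. The space $M(v)$ has a universal family, because
$v$ is primitive and the Euler form is unimodular. As $N_{m}$ and $M(v)$ are
irreducible, it suffices to find $G\in U$ for which $\EE$ is stable.

Start from $Q$, and take successive nonsplit extensions whose quotients are
$p-1$ modules of type $P$ and $q$ modules of type $P^{+}$. They exist: if $G'$
has class $eH$ with $e\ge1$, then $\chi(P,G')=-e-1$ and $\chi(P^{+},G')=-e$. At
each step choose the line so that the previous module is locally free along it.
The extension is then torsion-free, as in the proof of 3.3. We obtain a module
$G\in U$.

The passage from $G$ to $V$ is the mutation through $A$. This exact functor
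fixes $Q$ and $P^{+}$, and sends $P$ to a module of type $Q$. Hence $\EE$ is an
iterated extension of modules of types $I$ and $P$, and its Harder--Narasimhan
phases lie in $[0,1/3]$. The same is true for nearby objects, by semicontinuity
and the discreteness of the lattice.

Suppose that the general deformation of $\EE$, which we again call $\EE$, is
not semistable. Let $\EE'\to\EE\to\EE''$ be the first step of its
Harder--Narasimhan filtration. The versal deformation has a smooth base, since
$U$ is smooth, and the filtration exists in a family over a dense open subset
([B-L-M-N-P-S]). The composite
$$\Ext^{1}(\EE,\EE)\longrightarrow\Ext^{1}(\EE',\EE)\longrightarrow
\Ext^{1}(\EE',\EE'')$$
is therefore zero. On the other hand, $S[-2]$ lowers phases by $1/3$, so Serre
duality gives $\Ext^{2}(\EE'',\EE)=\Ext^{2}(\EE',\EE')=0$. Both maps are then
surjective, and $\Ext^{1}(\EE',\EE'')=0$. Write $[\EE']=p'\alpha+q'\beta$ and
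$[\EE'']=p''\alpha+q''\beta$. The coefficients are nonnegative and $q'p''>0$,
so
$$\chi(\EE',\EE'')=-p'p''-q'p''-q'q''<0.$$
Since $\Ext^{i}(\EE',\EE'')$ vanishes for $i<0$ and for $i>2$, this is a
contradiction. The general deformation is thus semistable, and it is stable
because $v$ is primitive.
\end{pf}

\begin{stmt}{Theorem 5.3}
Let $v=p\alpha+q\beta$ with $1\le p\le q$ coprime and $p+q\ge4$. Put
$m=\binom{p+q+1}{2}-q$. For general $c\in J(X)$,
$$M(v,c)\times\PP^{(p-1)(q+1)}\ \sim\
\begin{cases}
X^{(3)} & \text{if }p+q=4,\\
X^{(5)}\times\PP^{2m-20} & \text{if }p+q=5,\\
X^{(9)}\times\PP^{2m-32} & \text{if }p+q\ge6.
\end{cases}$$
Theorem 1.4 and corollary 1.5 follow.
\end{stmt}

\begin{pf}
In the three cases we have $m=7$, $m\in\{11,12\}$ and $m\ge16$. Let $m_{0}$ be
7, 10 and 16 respectively. Proposition 5.2 and theorem 3.5 give
$$M(v)\times\PP^{(p-1)(q+1)}\sim N_{m}\sim N_{m_{0}}\times\PP^{2(m-m_{0})}.$$
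Each end is fibred over an abelian variety with rationally connected general
fibre, by 1.2 and by theorem 4.6. Both fibrations are therefore the maximal
rationally connected fibration, and their general fibres are birational. This
is the stated formula.

The Serre functor acts on the lattice as a rotation of order 6. The
anti-equivalence $\EE\mapsto R\mathcal{H}om(\EE,\OO_{X}(-1))$ of $\Ku(X)$
preserves stable objects, by the uniqueness recalled in 1.2. It reverses the
order of the phases, so it acts on the lattice as a reflection. These
symmetries induce isomorphisms of moduli spaces, and they bring any primitive
$v$ with $d(v)>3$ to the form above. We have $d(v)=p^{2}+pq+q^{2}-4$. The
values 9, 15, 17 and 27 correspond to $(p,q)=(1,3)$, $(2,3)$, $(1,4)$ and
$(1,5)$, and all other classes have $p+q\ge6$. This proves theorem 1.4.

By Galois descent for vector spaces,
$(X\times\PP^{r})^{(n)}\sim X^{(n)}\times\PP^{nr}$. So the stable birational
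class of $X^{(n)}$ depends only on that of $X$. If $X\times\PP^{r}$ is
rational, then $X^{(n)}\times\PP^{nr}$ is rational by [Ma]. All the fibres
$M(v,c)$ are then stably rational, and $M(\alpha+q\beta,c)$ is rational as soon
as $q^{2}+q-30\ge9r$. This proves corollary 1.5.
\end{pf}

\bigskip
\centerline{\textbf{References}}
\medskip
{\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

[B-L-M-N-P-S] A. Bayer, M. Lahoz, E. Macr\`{\i}, H. Nuer, A. Perry,
P. Stellari, \emph{Stability conditions in families}, Publ. Math. IHES 133
(2021), 157--325.

[B-L-M-S] A. Bayer, M. Lahoz, E. Macr\`{\i}, P. Stellari, \emph{Stability
conditions on Kuznetsov components}, Ann. Sci. \'Ec. Norm. Sup\'er. 56 (2023),
517--570.

[B] A. Beauville, \emph{Sous-vari\'et\'es sp\'eciales des vari\'et\'es de
Prym}, Compositio Math. 45 (1982), 357--383.

[B-M-M-S] M. Bernardara, E. Macr\`{\i}, S. Mehrotra, P. Stellari, \emph{A
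categorical invariant for cubic threefolds}, Adv. Math. 229 (2012), 770--803.

[CT] J.-L. Colliot-Th\'el\`ene, \emph{Z\'ero-cycles sur les surfaces de del
Pezzo (Variations sur un th\`eme de Daniel Coray)}, Enseign. Math. 66 (2020),
447--487.

[Co] D. Coray, \emph{Algebraic points on cubic hypersurfaces}, Acta Arith. 30
(1976), 267--296.

[D] S. Druel, \emph{Espace des modules des faisceaux de rang 2 semi-stables de
classes de Chern $c_{1}=0$, $c_{2}=2$ et $c_{3}=0$ sur la cubique de
$\PP^{4}$}, Internat. Math. Res. Notices (2000), no. 19, 985--1004.

[F-P] S. Feyzbakhsh, L. Pertusi, \emph{Serre-invariant stability conditions and
Ulrich bundles on cubic threefolds}, \'Epijournal G\'eom. Alg\'ebrique 7
(2023).

[G-S] S. Galkin, E. Shinder, \emph{The Fano variety of lines and rationality
problem for a cubic hypersurface}, arXiv:1405.5154.

[H-S] N. Hoffmann, U. Stuhler, \emph{Moduli schemes of generically simple
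Azumaya modules}, Documenta Math. 10 (2005), 369--389.

[I-M] A. Iliev, D. Markushevich, \emph{The Abel--Jacobi map for a cubic
threefold and periods of Fano threefolds of degree 14}, Documenta Math. 5
(2000), 23--47.

[K-L-S] D. Kaledin, M. Lehn, Ch. Sorger, \emph{Singular symplectic moduli
spaces}, Invent. Math. 164 (2006), 591--614.

[K-S] A. King, A. Schofield, \emph{Rationality of moduli of vector bundles on
curves}, Indag. Math. 10 (1999), 519--535.

[K] A. Kuznetsov, \emph{Derived categories of quadric fibrations and
intersections of quadrics}, Adv. Math. 218 (2008), 1340--1369.

[L-M-S] M. Lahoz, E. Macr\`{\i}, P. Stellari, \emph{Arithmetically
Cohen--Macaulay bundles on cubic threefolds}, Algebr. Geom. 2 (2015), 231--269.

[L-L-P-Z] C. Li, Y. Lin, L. Pertusi, X. Zhao, \emph{Higher dimensional moduli
spaces on Kuznetsov components of Fano threefolds}, arXiv:2406.09124.

[M-T] D. Markushevich, A. S. Tikhomirov, \emph{The Abel--Jacobi map of a moduli
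component of vector bundles on the cubic threefold}, J. Algebraic Geom. 10
(2001), 37--62.

[Ma] A. Mattuck, \emph{The field of multisymmetric functions}, Proc. Amer.
Math. Soc. 19 (1968), 764--765.

[Mu] D. Mumford, \emph{Prym varieties I}, in \emph{Contributions to analysis},
Academic Press (1974), 325--350.

[P] L. Pertusi, \emph{Noncommutative varieties and stability conditions: an
overview}, arXiv:2602.24016.

[P-Y] L. Pertusi, S. Yang, \emph{Some remarks on Fano threefolds of index two
and stability conditions}, Internat. Math. Res. Notices (2022), no. 17,
13396--13446.

[T-Z] Yu. Tschinkel, Z. Zhang, \emph{Universal torsors over quartic del Pezzo
surfaces and stable rationality}, arXiv:2608.20029.
\par}
\end{document}
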